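\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\Ld}{L^2_\diamond(\partial D)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{One short proof of three tests for stochastic inclusions\\
in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barth, Harrach, Hyv\"onen and Mustonen showed that an inclusion with a random
conductivity can be recovered from the expected Neumann-to-Dirichlet map by the
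Factorization Method, the Monotonicity Method or the linearized Monotonicity
Method. We prove the three results together, for both signs of the contrast, by
a single chain of four implications. Localized potentials and unique
continuation from Cauchy data are not needed. The mean value property and the
identity theorem for harmonic functions, each used once, take their place.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \emph{electrical impedance tomography} (EIT), currents are applied to the
surface of a body and the resulting voltages are used to image its
conductivity. Often it is enough to locate an \emph{inclusion}, that is, a
region where the conductivity differs from a known background.

This note concerns inclusions of fixed shape and random conductivity. Barth,
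Harrach, Hyv\"onen and Mustonen \cite[Theorems 3.1--3.3]{BHHM} proved that
three tests recover such an inclusion from the expected boundary measurements.
They justify the range test of the Factorization Method through the
deterministic theory in \cite{Harrach13}, and the two monotonicity tests through
the theory of localized potentials \cite{Gebauer08,HU13}. We instead let each
test imply the next. For a point $z$ in a ball $B$ and an inclusion $A$, we show
that
\[
B\subseteq A
\ \Rightarrow\ \text{monotonicity test}
\ \Rightarrow\ \text{linearized test}
\ \Rightarrow\ \text{range test}
\ \Rightarrow\ z\in\overline A .
\]
The first two arrows are energy inequalities and the third is the mean value
property. Only the last one involves the connectedness of the exterior of $A$,
and it serves as the converse for all three tests. The assumptions are those of
\cite{BHHM}. The two monotonicity statements printed there need a small
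correction for sets such as a punctured ball, which is explained in
Remark~\ref{rem:punctured}.

The Factorization Method is due to Kirsch \cite{Kirsch98} and, for EIT, to
Br\"uhl and Hanke \cite{Bruhl01,BH00}. The simplest proof that we know of is
Harrach's \cite{Harrach13}, and we follow it in combining energy inequalities
with a Hilbert space range criterion. Monotonicity tests were proposed by
Tamburrino and Rubinacci \cite{TR02} and justified by Harrach and Ullrich
\cite{HU13}; Furuya \cite{Furuya} treats the two methods in scattering theory by
two parallel abstract theorems. The link between the range test and localized
potentials, and the reading of that test as a bound for the gradient of the
background potential at a point, come from \cite{Gebauer08,HSW10}. Our last
implication adapts the classical duality proof of Runge's theorem (cf.\
\cite[Section 4.4]{Hormander}). It ends with the blow-up of a singular solution,
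an idea familiar from Ikehata's probe method, whose relation to localized
potentials is discussed in \cite[Section 2.3.3]{Ikehata20}. Thus the individual
tools are known. The contribution of this note is the chain, which makes the
separate theories unnecessary. No result from these works is assumed below.

Section~\ref{sec:setting} fixes the notation and proves the energy
inequalities. Section~\ref{sec:detection} proves the chain and reads off the
three theorems, and Section~\ref{sec:conclusion} compares the argument with the
earlier ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The setting and the monotonicity estimate}\label{sec:setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The results of this section are known. We include their proofs to keep the
argument self-contained.

\subsection{Deterministic conductivities}

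Throughout, $D$ is a smoothly bounded, bounded domain in $\R^n$, $n\ge2$, and
$\nu$ is its exterior unit normal. We write $\langle\cdot,\cdot\rangle$ for the
inner product of $L^2(\partial D)$, $\Ld$ for the subspace of functions with
mean zero, and $L^\infty_+(D)$ for the bounded functions with a positive
essential infimum. Self-adjoint operators are ordered by their quadratic forms.

For $\sigma\in L^\infty_+(D)$ and $g\in\Ld$, let $u^g_\sigma\in H^1(D)$ be the
unique function with mean zero on $\partial D$ such that
\begin{equation}\label{eq:weak}
\int_D\sigma\nabla u^g_\sigma\cdot\nabla w\dx=\langle g,w\rangle
\qquad\text{for all } w\in H^1(D).
\end{equation}
The Neumann-to-Dirichlet operator
$\Lambda(\sigma):g\mapsto u^g_\sigma|_{\partial D}$ is bounded on $\Ld$, and
\eqref{eq:weak} shows that it is self-adjoint and nonnegative. The background
potential $u^g:=u^g_1$ is harmonic in $D$.

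The following estimate is due to Kang, Seo and Sheen \cite{KSS97} and Ikehata
\cite{Ikehata98}. The two squares in its proof are those of
\cite[Lemma 3.1]{HU13}.

\begin{lemma}\label{lem:mono}
For $\sigma,\tau\in L^\infty_+(D)$ and $g\in\Ld$,
\[
\int_D(\tau-\tau^2\sigma^{-1})|\nabla u^g_\tau|^2\dx
\le\big\langle g,(\Lambda(\tau)-\Lambda(\sigma))g\big\rangle
\le\int_D(\sigma-\tau)|\nabla u^g_\tau|^2\dx .
\]
\end{lemma}

\begin{proof}
Put $u=u^g_\tau$ and $v=u^g_\sigma$. Expanding and using \eqref{eq:weak} gives
\begin{align*}
0&\le\int_D\sigma^{-1}|\sigma\nabla v-\tau\nabla u|^2\dx
  =-\langle g,v\rangle+\int_D\tau^2\sigma^{-1}|\nabla u|^2\dx,\\
0&\le\int_D\sigma|\nabla v-\nabla u|^2\dx
  =\langle g,v\rangle-2\langle g,u\rangle+\int_D\sigma|\nabla u|^2\dx .
\end{align*}
Since $\langle g,u\rangle=\int_D\tau|\nabla u|^2\dx$, these are the two
inequalities.
\end{proof}

\subsection{Stochastic conductivities}

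A \emph{stochastic conductivity} is a map $\sigma:\Omega\to L^\infty_+(D)$ on a
probability space such that $\sigma$ and $\sigma^{-1}$ belong to the Bochner
space $L^1(\Omega;L^\infty(D))$. As in \cite{BHHM}, the estimate can be averaged
because $u^g_\tau$ does not depend on $\sigma$.

\begin{corollary}\label{cor:mono}
If $\sigma$ is a stochastic conductivity, then the Bochner integral
$\E(\Lambda(\sigma))$ exists and is self-adjoint. For deterministic
$\tau\in L^\infty_+(D)$ and $g\in\Ld$,
\begin{equation}\label{eq:mono}
\int_D\big(\tau-\tau^2\E(\sigma^{-1})\big)|\nabla u^g_\tau|^2\dx
\le\big\langle g,\big(\Lambda(\tau)-\E(\Lambda(\sigma))\big)g\big\rangle
\le\int_D\big(\E(\sigma)-\tau\big)|\nabla u^g_\tau|^2\dx .
\end{equation}
\end{corollary}

\begin{proof}
Both weights in Lemma~\ref{lem:mono} tend uniformly to zero as $\sigma\to\tau$
in $L^\infty(D)$. Hence $\Lambda$ is continuous in the operator norm, and
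$\omega\mapsto\Lambda(\sigma(\omega))$ is strongly measurable. The left
inequality of the lemma with $\tau=1$ gives
$0\le\Lambda(\sigma(\omega))\le\|\sigma(\omega)^{-1}\|_\infty\Lambda(1)$, so this
map is integrable. Now take expectations in the lemma and in
$\Lambda(\sigma)=\Lambda(\sigma)^*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Detecting the inclusion}\label{sec:detection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ be open, with $\overline A\subset D$ and $\R^n\setminus\overline A$
connected.\footnote{This holds whenever $D\setminus\overline A$ is connected. A
point outside $D$ is joined to a nearest point of $\partial D$ by a segment that
avoids $D$, and a small ball about that boundary point avoids $\overline A$ and
meets $D$.}
Let $\sigma$ be a stochastic conductivity that equals $1$ on $D\setminus A$. We
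assume that, for some $\alpha>0$, one of the conditions
\begin{equation}\label{eq:contrast}
\text{(a)}\quad \E(\sigma^{-1})^{-1}\ge1+\alpha,
\qquad\qquad
\text{(b)}\quad \E(\sigma)\le1-\alpha
\end{equation}
holds almost everywhere in $A$. In case (b) we may suppose that
$\alpha<1$.\footnote{This is automatic unless $A$ is empty. In that case the
operator $T$ below is zero, and the size of $\beta>0$ in condition (iii) of
Proposition~\ref{prop:chain} is immaterial.}
These assumptions are in force for the whole section.

To treat the two cases together, put $s=1$, $\beta_0=\alpha/(1+\alpha)$ in case
(a) and $s=-1$, $\beta_0=\alpha$ in case (b), and let
\[
T:=s\big(\Lambda(1)-\E(\Lambda(\sigma))\big).
\]
For $\tau=1$, both weights in \eqref{eq:mono} are bounded and vanish outside
$A$. The left one is nonnegative in case (a), and the right one is nonpositive
in case (b). Hence there is a constant $C$ with
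\begin{equation}\label{eq:T}
0\le\langle g,Tg\rangle\le C\int_A|\nabla u^g|^2\dx
\qquad\text{for all } g\in\Ld .
\end{equation}
In particular, $T=|\E(\Lambda(\sigma))-\Lambda(1)|$.

The range test uses the dipole potential $\Phi_{z,d}$ with position $z\in D$
and moment $d\in\R^n$. It is the distribution, smooth on
$\overline D\setminus\{z\}$ and with mean zero on $\partial D$, that satisfies
$\Delta\Phi_{z,d}=d\cdot\nabla\delta_z$ in $D$ and $\partial_\nu\Phi_{z,d}=0$ on
$\partial D$. We need only Green's formula for it,
\begin{equation}\label{eq:green}
\langle g,\Phi_{z,d}\rangle=d\cdot\nabla u^g(z)\qquad\text{for all } g\in\Ld .
\end{equation}
To check this, take $\eta\in C_c^\infty(D)$ equal to $1$ near $z$ and insert
$w=(1-\eta)\Phi_{z,d}$ in \eqref{eq:weak}. Integration by parts gives
$\langle g,\Phi_{z,d}\rangle=-\int_Du^g\Delta w\dx$. Here
$\Delta w=d\cdot\nabla\delta_z-\Delta(\eta\Phi_{z,d})$, and the last term
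annihilates the harmonic function $u^g$.

We also recall the rank-one case of Douglas' range criterion \cite{Douglas66}.

\begin{lemma}\label{lem:riesz}
Let $S:X\to Y$ be a bounded operator between Hilbert spaces and $\varphi\in X$.
Then $\varphi$ lies in the range $\range(S^*)$ if and only if there is a
constant $c$ such that $|(g,\varphi)_X|\le c\|Sg\|_Y$ for all $g\in X$.
\end{lemma}

\begin{proof}
The equation $\varphi=S^*F$ says that $(g,\varphi)_X=(Sg,F)_Y$ for all $g$,
which implies the bound. Conversely, the bound makes $Sg\mapsto(g,\varphi)_X$ a
well-defined bounded functional on $\range(S)$, and the Riesz theorem on
$\overline{\range(S)}$ provides $F$.
\end{proof}

We can now prove the chain. The characteristic function of a set $B$ is denoted
by $\chi_B$.

\begin{proposition}\label{prop:chain}
Let $B\subseteq D$ be an open ball, $z\in B$, $d\in\R^n\setminus\{0\}$ and
$0<\beta\le\beta_0$. Then each of the following statements implies the next one.
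\begin{enumerate}[\upshape(i)]
\item $B\subseteq A$.
\item $s\big(\Lambda(1+s\alpha\chi_B)-\E(\Lambda(\sigma))\big)\ge0$.
\item $\langle g,Tg\rangle\ge\beta\int_B|\nabla u^g|^2\dx$ for all $g\in\Ld$.
\item $\Phi_{z,d}|_{\partial D}\in\range(T^{1/2})$.
\item $z\in\overline A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\tau=1+s\alpha\chi_B$.

\smallskip\noindent
(i)$\Rightarrow$(ii). Almost everywhere in $D$ we have
$\tau\,\E(\sigma^{-1})\le1$ in case (a) and $\E(\sigma)\le\tau$ in case (b).
Apply the left or the right inequality of \eqref{eq:mono}, respectively.

\smallskip\noindent
(ii)$\Rightarrow$(iii). Statement (ii) says that
$T\ge s(\Lambda(1)-\Lambda(\tau))$. By Lemma~\ref{lem:mono},
\[
\frac{s\alpha}{1+s\alpha}\int_B|\nabla u^g|^2\dx
\le\big\langle g,(\Lambda(1)-\Lambda(\tau))g\big\rangle
\le s\alpha\int_B|\nabla u^g|^2\dx .
\]
The left inequality in case (a), and the right one in case (b), give (iii) for
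$\beta_0$ and hence for $\beta$.

\smallskip\noindent
(iii)$\Rightarrow$(iv). Let $B'\subseteq B$ be a ball centered at $z$. Then
$\nabla u^g(z)$ is the mean of $\nabla u^g$ over $B'$, so that
\eqref{eq:green} and the Cauchy--Schwarz inequality yield
\[
|\langle g,\Phi_{z,d}\rangle|^2
\le\frac{|d|^2}{|B'|}\int_{B'}|\nabla u^g|^2\dx
\le\frac{|d|^2}{\beta|B'|}\,\|T^{1/2}g\|^2 .
\]
Apply Lemma~\ref{lem:riesz} with $S=T^{1/2}$.

\smallskip\noindent
(iv)$\Rightarrow$(v). By (iv) and \eqref{eq:T}, we have
$|\langle g,\Phi_{z,d}\rangle|\le c\|T^{1/2}g\|\le
c\sqrt C\,\|\nabla u^g\|_{L^2(A)}$. Lemma~\ref{lem:riesz} with
$Sg=\nabla u^g|_A$ and \eqref{eq:green} therefore give $F\in L^2(A)^n$ such that
\[
d\cdot\nabla u^g(z)=\int_AF\cdot\nabla u^g\dx\qquad\text{for all } g\in\Ld .
\]
A function $u$ that is harmonic near $\overline D$ differs by a constant from
$u^g$, where $g=\partial_\nu u\in\Ld$. For $y\notin\overline D$ we may thus
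insert $u(x)=\log|x-y|$ if $n=2$, and $u(x)=|x-y|^{2-n}/(2-n)$ if $n\ge3$. This
gives
\begin{equation}\label{eq:kernel}
\frac{d\cdot(z-y)}{|z-y|^n}=\int_A\frac{F(x)\cdot(x-y)}{|x-y|^n}\dx .
\end{equation}
As functions of $y$, the left side is harmonic on $\R^n\setminus\{z\}$ and the
right side is harmonic on $\R^n\setminus\overline A$. Suppose that
$z\notin\overline A$. The open set $\R^n\setminus(\overline A\cup\{z\})$ is
connected because $n\ge2$, so \eqref{eq:kernel} holds on all of it by the
identity theorem. Take $y=z-td$ and let $t\downarrow0$. The right side stays
bounded, while the left side equals $t^{1-n}|d|^{2-n}$ and tends to infinity.
This contradiction proves (v).
\end{proof}

The three theorems now follow at once. The first is the range test.

\begin{theorem}[Factorization Method]\label{thm:fact}
For all $d\in\R^n\setminus\{0\}$ and $z\in D\setminus\partial A$,
\[
z\in A\quad\Longleftrightarrow\quad
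\Phi_{z,d}|_{\partial D}\in
\range\big(|\E(\Lambda(\sigma))-\Lambda(1)|^{1/2}\big).
\]
\end{theorem}

\begin{proof}
If $z\in A$, use (i)$\Rightarrow$(iv) for a small ball about $z$. The converse
is (iv)$\Rightarrow$(v), since $z\notin\partial A$.
\end{proof}

The second compares the data with those of a test inclusion.

\begin{theorem}[Monotonicity Method]\label{thm:mono}
For an open ball $B\subseteq D$, consider the test
\[
\text{\upshape(a)}\quad\Lambda(1+\alpha\chi_B)\ge\E(\Lambda(\sigma)),
\qquad
\text{\upshape(b)}\quad\Lambda(1-\alpha\chi_B)\le\E(\Lambda(\sigma)),
\]
according to the case in \eqref{eq:contrast}. The test holds if $B\subseteq A$
and fails if $B\not\subseteq\overline A$. In particular, if
$A=\inter\overline A$, it holds if and only if $B\subseteq A$.
\end{theorem}

\begin{proof}
The test is (ii). Use (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(v) for every
$z\in B$. Since $B$ is open, $B\subseteq\overline A$ implies
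$B\subseteq\inter\overline A$.
\end{proof}

The third uses the linearization $\Lambda'(1)\chi_B$, which is the self-adjoint
operator on $\Ld$ with quadratic form $g\mapsto-\int_B|\nabla u^g|^2\dx$.

\begin{theorem}[Linearized Monotonicity Method]\label{thm:lin}
The conclusions of Theorem~\ref{thm:mono} also hold for each of the tests
\begin{align*}
\text{\upshape(a)}\quad&\Lambda(1)+\beta\Lambda'(1)\chi_B\ge\E(\Lambda(\sigma)),
&&0<\beta\le\alpha/(1+\alpha),\\
\text{\upshape(b)}\quad&\Lambda(1)-\beta\Lambda'(1)\chi_B\le\E(\Lambda(\sigma)),
&&0<\beta\le\alpha .
\end{align*}
\end{theorem}

\begin{proof}
The test is (iii). Use (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(v) for
every $z\in B$.
\end{proof}

\begin{remark}\label{rem:punctured}
In \cite[Theorems 3.2 and 3.3]{BHHM}, the equivalence with $B\subseteq A$ is
stated without the condition $A=\inter\overline A$, and in that generality it is
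false. Let $B$ be a ball with $\overline B\subset D$, let $A$ be $B$ without its
center, and let $\sigma=1+s\alpha\chi_A$. Then $\sigma=1+s\alpha\chi_B$ almost
everywhere, so (ii) and (iii) hold although $B\not\subseteq A$. The proof in
\cite{BHHM} shrinks $B$ to a ball in $D\setminus\overline A$, which is possible
exactly when $B\not\subseteq\overline A$. Theorems~\ref{thm:mono} and
\ref{thm:lin} therefore contain everything that is established there. The
condition $A=\inter\overline A$ holds, for example, for all Lipschitz
inclusions. Theorem~\ref{thm:fact} does not need it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have obtained the three detection theorems of \cite{BHHM} from one
proposition. The proof shares the monotonicity estimate and the range criterion
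with the earlier ones, and it dispenses with three of their steps.

First, the Factorization Method in \cite{Harrach13} requires, for $z\in A$, the
construction of a square-integrable source field in $A$ that reproduces the
boundary values of the dipole. Here the mean value property is enough. Second,
for $z\notin\overline A$ it requires unique continuation from Cauchy data on
$\partial D$. Here two explicit harmonic functions agree on the open set
$\R^n\setminus\overline D$, and the identity theorem applies directly. Third,
the monotonicity tests rest in \cite{BHHM} on the existence theorem for
localized potentials \cite[Theorem 3.6]{HU13}. Its proof shows that the ranges
of two virtual measurement operators intersect trivially and that one of them is
dense, by two further uses of unique continuation. Here that theorem needs no
substitute, because a ball that passes either monotonicity test consists of
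points that pass the range test.

The argument takes advantage of the constant background conductivity assumed in
\cite{BHHM}. We make no claim about the variable backgrounds and indefinite
inclusions for which localized potentials are also used.

\end{document}
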